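\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large{\bf Intrinsic characteristic quantities and sharp thresholds \\ [2mm]
for nonequilibrium Bose systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Nonequilibrium states of a shaken Bose-Einstein condensate have been classified by an
effective temperature, Fresnel number, and Mach number, with thresholds taken from the
simulation of one trap. Here thresholds are derived that hold for every solution of the
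nonlinear Schr\"odinger equation. The three quantities are first freed from collective
motion, after which they obey an exact balance law that does not contain the harmonic
trap. The energy of an arbitrary vortex configuration is then bounded by its winding
numbers on circles, with the optimal constant and no remainder. Together with bounds for
grains and for the loss of coherence, this gives one inequality connecting the Mach
number with vortex, grain, and wave turbulence. In the Thomas-Fermi limit the inequality
is complete: every combination of values that it allows is attained. All results are
analytical.
\end{abstract}

\section{Shaken condensates and injected energy}

Consider $N$ condensed atoms with scattering length $a_s>0$. In units where the Planck
constant and the atomic mass equal one, their wave function satisfies the nonlinear
Schr\"odinger (NLS) equation
\be
\label{nls}
 i\,\frac{\partial\psi}{\partial t} =
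 \left( -\,\frac{\nabla^2}{2} + U(\br,t) + g|\psi|^2 \right)\psi \; ,
 \qquad g = 4\pi a_s N \; .
\ee
The density $\rho=|\psi|^2$ has unit integral. A shaken harmonic trap is a potential $U$
of second degree in $\br$, whose coefficients are continuously differentiable in time.
Its matrix of second derivatives is denoted by $H(t)$. For such potentials, an initial
state with finite energy and finite variance generates a unique global solution with the
same properties \cite{Carles}. By a state we mean below a normalized, locally Lipschitz
function with finite energy and variance.

Yukalov, Novikov, Yukalova, and Bagnato \cite{Source}, continuing Ref.~\cite{YNB},
ordered the states produced by shaking according to the gain $\Delta E_{kin}$ in kinetic
energy. They expressed this gain as a temperature $T_{eff}=2\Delta E_{kin}/3$, a Fresnel
number, and a Mach number. In their simulation, vortex germs appear at
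$T_{eff}=0.29\,\om_r$, where $\om_r$ is the radial trap frequency. Vortex, grain, and wave
turbulence set in at $5.5\,\om_r$, $8.6\,\om_r$, and $23.5\,\om_r$. The later surveys
\cite{Survey1,Survey2} retain these thresholds. Injected energy also serves as the control
parameter in recent experiments \cite{Sab}, and the present understanding of the turbulent
regimes is reviewed in Ref.~\cite{Bradley}.

These numbers cannot be transferred to other protocols. To see this, keep in the potential
of Ref.~\cite{Source} only a radial displacement $d(1-\cos\om t)$. By the Kohn theorem
\cite{Kohn,Dobson}, the ground state then moves rigidly, with the velocity
$$
 \dot X = d\,\om\,\om_r\;
 \frac{\om_r\sin\om t-\om\sin\om_r t}{\om_r^2-\om^2} \; ,
$$
so that $T_{eff}=\dot X^2/3$. Take the frequencies of that work, $\om/\om_r=20/21$, and let
$d$ be half of the oscillator length $\om_r^{-1/2}$. At $\om_r t=41\pi/2$, that is after
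$49$ ms, one has $|\dot X|\approx 20\,d\,\om_r$ and $T_{eff}\approx 33\,\om_r$. All the
listed thresholds have been crossed, although the cloud is still in its ground state in
the moving frame.

The aim of this paper is to replace the empirical thresholds by exact ones. The main
result is inequality (\ref{main}), together with the proof that it admits no improvement.
Its vortex part rests on the circulation inequality (\ref{circ}).

\section{Intrinsic characteristic quantities}

Let $\bx$ be the position relative to the center of mass, ${\bf j}={\rm Im}\,\psi^*\nabla\psi$
the current, and $\bp=\int{\bf j}\,d\br$. Introduce the matrices
$$
 \Sigma_{ik}=\int x_i x_k\,\rho\,d\br \; , \quad
 Q_{ik}=\int x_i\, j_k\,d\br \; , \quad
 P_{ik}={\rm Re}\int\partial_i\psi^*\,\partial_k\psi\,d\br-p_ip_k \; ,
$$
and the interaction energy $I=(g/2)\int\rho^2d\br$.

We first remove the collective flow. Among the velocity fields $\bp+W\bx$ with symmetric
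$W$, the least-squares fit to the actual flow is the one with
\be
\label{W}
 W\Sigma+\Sigma W=Q+Q^T \; .
\ee
The comoving wave function is
$\tilde\psi=\psi\exp(-i\bp\cdot\bx-i\bx\cdot W\bx/2)$. It has the same density and the same
vortices as $\psi$. Its kinetic tensor is
\be
\label{Pi}
 \Pi_{ik}={\rm Re}\int\partial_i\tilde\psi^*\,\partial_k\tilde\psi\,d\br
 =\left(P-WQ-Q^TW+W\Sigma W\right)_{ik} \; .
\ee

Next we remove the energy of uniform compression. The Thomas-Fermi profile with the same
norm, center, and covariance as $\rho$ is
\be
\label{star}
 \rho_*=\frac{(\mu_*-U_*)_+}{g} \; , \qquad
 U_*=\frac{\mu_*}{7}\;\bx\cdot\Sigma^{-1}\bx \; , \qquad
 \mu_*=\frac{15\,g}{8\pi R^3} \; ,
\ee
where $(\cdot)_+$ is the positive part and $R=\sqrt7\,(\det\Sigma)^{1/6}$ is the mean
radius. Its interaction energy is $I_*=2\mu_*/7$. The {\it intrinsic energy} of the state is
\be
\label{E}
 \cE=\frac12\,\tr\Pi+D \; , \qquad D=I-I_* \; .
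\ee

This definition is singled out by a minimum property. For a confining harmonic trap $U$,
let $\rho_U=(\mu_U-U)_+/g$ and $E_U$ be the Thomas-Fermi density and energy. Substituting
$U-\mu_U=(U-\mu_U)_+-g\rho_U$ gives, for any normalized density,
\be
\label{rel}
 \int\left(U\rho+\frac g2\,\rho^2\right)d\br-E_U
 =\frac g2\int(\rho-\rho_U)^2d\br+\int(U-\mu_U)_+\,\rho\,d\br\geq 0 \; .
\ee
Since $\rho$ and $\rho_*$ share their moments up to second order, the left side equals $D$
plus the same expression evaluated on $\rho_*$. It is therefore at least $D$, with equality
for $U=U_*$. In particular $D\geq0$. Combining this with the least-squares property of $W$,
we obtain
\be
\label{var}
 \cE=\min_{S,\,U}\left\{\int\left(\frac12\left|\nabla(e^{iS}\psi)\right|^2
 +U\rho+\frac g2\,\rho^2\right)d\br-E_U\right\} ,
\ee
where $S$ runs over real polynomials of degree at most two. Thus $\cE$ is the excess over
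the Thomas-Fermi energy that survives the best harmonic kick and the best sudden change of
the trap. Any lower bound on $\cE$ is also a lower bound on the total excess energy in the
actual trap.

The intrinsic temperature, Fresnel number, and Mach number are defined as
\be
\label{TFM}
 T=\frac23\,\cE \; , \qquad
 F=\frac R\lambda=\sqrt{\frac{R^2\cE}{3\pi}} \; , \qquad
 M=\sqrt{\frac{2\cE}{\mu_*}}=2\xi\sqrt{\cE} \; .
\ee
Here $\lambda=\sqrt{2\pi/T}$ is the thermal wavelength, while $\sqrt{\mu_*}$ and
$\xi=1/\sqrt{2\mu_*}$ are the sound velocity and the healing length at the center of the
profile (\ref{star}). In the example of Sec.~1, all three keep their equilibrium values.

To find how $\cE$ evolves, introduce the release energy $E_{rel}=\tr P/2+I$. The continuity
and momentum equations following from Eq.~(\ref{nls}) give the virial identities
\be
\label{vir}
 \dot\Sigma=Q+Q^T \; , \qquad
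 \dot Q=P+I\,\hat 1-\Sigma H \; , \qquad
 \dot E_{rel}=-\tr(HQ)=-\tr(W\Sigma H) \; .
\ee
By Eqs.~(\ref{W}) and (\ref{Pi}),
\be
\label{meas}
 \cE=E_{rel}-K_c-I_* \; , \qquad K_c=\frac12\,\tr(W\Sigma W) \; .
\ee
Hence $\cE$ is determined by the release energy, the covariance $\Sigma$, and its rate of
change. The collective energy $K_c$ is the maximum of $\tr(BQ)-\tr(B\Sigma B)/2$ over
symmetric matrices $B$, attained at $B=W$. It can thus be differentiated at fixed $W$:
$$
 \dot K_c=\tr(WP)-\tr(W^3\Sigma)+I\,\tr W-\tr(W\Sigma H) \; .
$$
The first two terms add up to $\tr(W\Pi)$. Also $\dot I_*=-I_*\tr W$, because
$I_*\propto(\det\Sigma)^{-1/2}$. The terms with $H$ cancel in the derivative of
Eq.~(\ref{meas}), which leaves the exact balance law
\be
\label{bal}
 \frac{d\cE}{dt}=-\tr(W\Pi)-D\;\tr W \; .
\ee
The trap does not enter this equation. Intrinsic energy changes only through the work of
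the collective strain against the internal stress $\Pi+D\hat1$. This stress is nonnegative,
so $\cE$ can grow only while the cloud contracts in some direction.

The ingredients of this section have precedents. Affine Thomas-Fermi flows are due to
Refs.~\cite{Castin,Kagan} and are extended to rotating traps in Ref.~\cite{Meister}. Fitting
a quadratic phase belongs to the method of moments \cite{Perez}, and comparison with a
profile of equal second moment is used for nonlinear diffusion \cite{Dolbeault}. A relative
of Eq.~(\ref{bal}) connects emittance and field energy in charged beams \cite{Wangler}.

\section{Vortex thresholds}

The total length of the nodal lines is a poor measure of vorticity, since lines of opposite
circulation can lie arbitrarily close to each other. We count vortices scale by scale
instead. Consider the circle with center $\br$, radius $\ell$, and unit normal $\bfe$. Let
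$\rho_{min}$ be the smallest density on it and $n$ the winding number of $\psi$ along it,
with $n=0$ if $\rho_{min}=0$. The {\it vortex line density at scale} $\ell$ is
\be
\label{L}
 L(\ell)=\frac{2}{\pi\ell^2}\int\left\langle\rho_{min}\,n^2\right\rangle d\br \; ,
\ee
where the brackets denote the average over $\bfe$.

The normalization is fixed by a thin, straight, singly quantized line with direction
${\bf t}$. The centers of the circles linking this line fill the volume
$\pi\ell^2|\bfe\cdot{\bf t}|$ per unit length, and $\langle|\bfe\cdot{\bf t}|\rangle=1/2$.
Between the core size and the intervortex distance, $L(\ell)$ is therefore the length of
the lines weighted by the surrounding density. Definition (\ref{L}) itself assumes nothing
about the cores, or about the shape and separation of the lines.

Let $\bv$ be the gradient of the phase of $\tilde\psi$. {\it Every state satisfies}
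\be
\label{circ}
 \frac12\int\rho\,\bv^2\,d\br\;\geq\;\pi\int_0^\infty L(\ell)\,\frac{d\ell}{\ell} \; .
\ee

The proof starts from an identity for an arbitrary square-integrable field $\bu$. Let
$\Gamma(\br,\bfe,\ell)$ be its circulation around the above circle. As a function of $\br$,
it is a convolution, with the Fourier transform
$$
 \hat\Gamma=2\pi i\,\ell\,J_1(k_\perp\ell)\;\boldsymbol\tau\cdot\hat\bu(\bk) \; , \qquad
 k_\perp=|\bfe\times\bk| \; , \qquad \boldsymbol\tau=\frac{\bfe\times\bk}{k_\perp} \; .
$$
Since $\int_0^\infty J_1^2(s)\,ds/s=1/2$, we have
$$
 \int_0^\infty|\hat\Gamma|^2\,\frac{d\ell}{\ell^3}
 =2\pi^2\,|\boldsymbol\tau\cdot\hat\bu|^2 \; .
$$
When $\bfe$ is uniform on the sphere, $\boldsymbol\tau$ is uniform on the unit circle
orthogonal to $\bk$. Hence $\langle|\boldsymbol\tau\cdot\hat\bu|^2\rangle=|\hat\bu_\perp|^2/2$,
where $\bu_\perp$ is the solenoidal part of $\bu$. The Plancherel theorem now yields
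\be
\label{id}
 \int_0^\infty\frac{d\ell}{\ell^3}\int\left\langle\Gamma^2\right\rangle d\br
 =\pi^2\int\bu_\perp^2\,d\br\;\leq\;\pi^2\int\bu^2\,d\br \; .
\ee
The same computation applies to periodic fields of zero mean, with the spatial integrals
replaced by period averages.

The velocity $\bv$ is not square integrable at a vortex core, so we cut it by density
levels. For $s>0$, let $\bu_s=\bv$ where $\rho>s$, and $\bu_s=0$ elsewhere. Each $\bu_s$ is
square integrable, and
$$
 \int_0^\infty ds\int\bu_s^2\,d\br=\int\rho\,\bv^2\,d\br \; .
$$
On a circle with $\rho_{min}>s$ the field $\bu_s$ coincides with $\bv$, so its circulation
is $2\pi n$. Apply Eq.~(\ref{id}) to $\bu_s$, discard all other circles, and integrate over
$s$. A given circle contributes for $0<s<\rho_{min}$, whence
$$
 4\pi^2\int_0^\infty\frac{d\ell}{\ell^3}\int\left\langle\rho_{min}\,n^2\right\rangle d\br
 \;\leq\;\pi^2\int\rho\,\bv^2\,d\br \; .
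$$
This is inequality (\ref{circ}).

Because $|\nabla\tilde\psi|^2=(\nabla\sqrt\rho\,)^2+\rho\bv^2$, it follows that
\be
\label{vort}
 \cE[\psi]\geq\cE[\,|\psi|\,]+\pi\int_0^\infty L(\ell)\,\frac{d\ell}{\ell} \; .
\ee
The proof works equally for the laboratory velocity. Thus in a static trap of any shape,
the last term is also a lower bound on the energy above the ground state. For the Fresnel
and Mach numbers, inequality (\ref{circ}) gives
\be
\label{Mv}
 F^2\geq\frac{R^2}{3}\int_0^\infty L(\ell)\,\frac{d\ell}{\ell} \; , \qquad
 M_v^2\equiv4\pi\xi^2\int_0^\infty L(\ell)\,\frac{d\ell}{\ell}\leq\frac{\tr\Pi}{\mu_*} \; .
\ee

The logarithmic energy of a vortex line goes back to Feynman \cite{Feynman}. The rigorous
lower bounds of Ginzburg-Landau theory \cite{Sandier,Jerrard,Roman} describe the limit of
small cores in much greater detail, but they carry remainders with unspecified constants.
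Inequality (\ref{circ}) has no remainder and no small parameter, so it also applies to
dense tangles in strongly fluctuating densities. Identity (\ref{id}) is a variant of the
Calder\'on reproducing formula \cite{Calderon}, analogous to the representation of Coulomb
energy through balls \cite{Fefferman}. Circulation statistics on loops of varying size have
been studied numerically in Ref.~\cite{Muller}.

The constant in Eq.~(\ref{circ}) is optimal already for dilute neutral arrays with cores of
the healing length. Fix a Thomas-Fermi profile $\rho_0$ with radii of order one, and let
$g\to\infty$, so that $\xi^2\sim1/g$. Choose a spacing $b$ with $b\to0$ and
$b/\xi\to\infty$, and put
$$
 \psi=c\,\vp\,\chi \; , \qquad
 \vp^2=\min\left(\rho_0,\;g^{1/3}\rho_0^2\right) , \qquad
 \chi=\frac{w}{\max(|w|,\,\pi\xi/b)} \; ,
$$
where $w=\sin(\pi x/b)+i\sin(\pi y/b)$, the length $\xi$ is that of $\rho_0$, and $c$
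normalizes $\psi$. This is a square array of lines with alternating circulations.

The surface layer of $\vp$ has thickness of order $g^{-1/3}$, which gives
$\int(\nabla\vp)^2d\br=O(\ln g)$ and $g\int(\vp^2-\rho_0)^2d\br=O(1)$. The cell average of
$|\nabla\chi|^2/2$ is $b^{-2}[\pi\ln(b/\xi)+O(1)]$, and that of $1-|\chi|^2$ is
$O(\xi^2/b^2)$. Consequently $c^2=1+O(g^{-2/3}+\xi^2/b^2)$ and
$g\int(\rho-\rho_0)^2d\br=O(b^{-2})$. Moreover, $\ln g$ is negligible compared with
$b^{-2}\ln(b/\xi)$. Using the trap of $\rho_0$ in Eqs.~(\ref{rel}) and (\ref{var}), we get
$$
 \cE\leq[1+o(1)]\;\pi b^{-2}\ln(b/\xi) \; .
$$
On the other hand, a circle with $\xi<\ell<b/2$ links at most one line. The circles that
meet a core have centers filling the volume $O(\xi\ell)$ per unit length of line. The
count given after Eq.~(\ref{L}) then shows that
$L(\ell)\geq b^{-2}[1-o(1)-O(\xi/\ell)]$. The two estimates match, so that
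\be
\label{dilute}
 M^2\simeq M_v^2\simeq4\pi\left(\frac\xi b\right)^2\ln\frac b\xi \; .
\ee

\section{Grain and wave thresholds}

A granular state is one in which a substantial part of the cloud is nearly empty. Fix a
depletion level $0<\eta<1$. Regard $h=\rho/\rho_*$ as a random variable on the support of
$\rho_*$, with the probability weight proportional to $\rho_*^2$. The {\it void fraction}
$\nu$ is the probability that $h\leq\eta$.

We have $g\rho_*\geq\mu_*-U_*$ everywhere, with equality on the support of $\rho_*$.
Equality of the second moments then implies
$$
 g\int\rho\,\rho_*\,d\br\geq\int\rho\,(\mu_*-U_*)\,d\br=g\int\rho_*^2\,d\br \; .
$$
So the mean of $h$ is at least one. The ratio $I/I_*$ is at least the mean of $h^2$, and
therefore $D/I_*$ is at least the variance of $h$. By the one-sided Chebyshev inequality,
this variance is not less than $(1-\eta)^2\nu/(1-\nu)$. Recalling that $I_*=2\mu_*/7$, we find
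\be
\label{Mg}
 M_g^2\equiv\frac47\,(1-\eta)^2\,\frac{\nu}{1-\nu}\;\leq\;\frac{2D}{\mu_*} \; .
\ee

Wave turbulence is marked by the loss of phase coherence at short distances. Average the
autocorrelation $\int\tilde\psi^*(\br')\,\tilde\psi(\br'+\br)\,d\br'$ over the directions of
$\br$. The result is
$$
 C(r)=\int f(\bk)\,\frac{\sin kr}{kr}\,d\bk \; ,
$$
where $f$ is the normalized momentum distribution of $\tilde\psi$, whose second moment is
$\tr\Pi$. The {\it coherence radius} $r_c$ is the smallest $r$ with $C(r)=1/2$.

The function $\sin\sqrt y/\sqrt y$ decreases to its absolute minimum at
$\sqrt y\approx4.49$. It is convex on this interval, since its second derivative is
$j_2(\sqrt y)/4y$ and the first positive zero of the spherical Bessel function $j_2$ is
$5.76$. Continuing the function by a constant beyond the minimum gives a convex,
nonincreasing minorant. The Jensen inequality for this minorant shows that $C(r_c)=1/2$
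requires $r_c^2\,\tr\Pi\geq s_0^2$, where $s_0\approx1.895$ solves $\sin s_0=s_0/2$. Hence
\be
\label{Mc}
 M_c^2\equiv2s_0^2\left(\frac{\xi}{r_c}\right)^2\;\leq\;\frac{\tr\Pi}{\mu_*} \; .
\ee
This is a spatial analog of the Mandelstam-Tamm bound \cite{MT}.

\section{Classification of nonequilibrium states}

The numbers $M_v$, $M_g$, and $M_c$ measure vorticity, granularity, and incoherence. Since
$M^2=(\tr\Pi+2D)/\mu_*$, Eqs.~(\ref{Mv}), (\ref{Mg}), and (\ref{Mc}) show that {\it every
state, at every coupling $g>0$, satisfies}
\be
\label{main}
 M^2\;\geq\;\max\left\{M_v^2,\;M_c^2\right\}+M_g^2 \; .
\ee
The resulting thresholds are collected in Table 1.

The converse also holds. {\it Fix $\eta$, a covariance $\Sigma_0$, and any nonnegative
values of $M$, $M_v$, $M_c$, $M_g$ obeying inequality (\ref{main}). Then there is a sequence
of states, with $g\to\infty$ and $\Sigma\to\Sigma_0$, along which the four quantities tend to
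these values.} In the following construction the symbols $M$, $M_v$, $M_c$, $M_g$ stand for
the prescribed values, and $\nu$ is the void fraction corresponding to $M_g$. Let $\rho_0$
be the Thomas-Fermi profile with covariance $\Sigma_0$, and let $\mu_0\propto g$ be its
chemical potential.

{\it Density.} Take $0<\eta'<\eta$. Let $h$ have period one, and equal $\eta'$ on a
fraction $\nu$ of the period and $(1-\nu\eta')/(1-\nu)$ on the rest. Consider the layered
density $\rho_0(\br)\,h(z/\delta)$. As $\delta\to0$, its norm and moments tend to those of
$\rho_0$, its void fraction tends to $\nu$, and
$$
 \frac{D}{I_*}\to(1-\eta')^2\,\frac{\nu}{1-\nu} \; .
$$
For $\eta'\to\eta$, this gives equality in Eq.~(\ref{Mg}). These properties are stable
under small changes of the density in mean square within a fixed ball, because neither
value of $h$ equals $\eta$. Cutting the cloud by planes and smoothing, we may therefore
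replace this density by $\vp_1^2+\ldots+\vp_4^2$. Here the $\vp_j\geq0$ are smooth,
independent of $g$, and have disjoint compact supports. Their masses $m_j$ sum to one and
can be chosen freely.

{\it Flow patterns.} We use two periodic functions of dimensionless coordinates $(X,Y)$,
depending on a large number $\Lambda$. The potential pattern is $\chi=e^{i\zeta(Y)}$, where
$\zeta$ is the distance from $Y$ to the nearest multiple of $2\Lambda$. The rotational
pattern is
$$
 \chi=\frac{w}{\max(|w|,\,1/\Lambda)} \; , \qquad w=\cos Y+i\,\sigma(X)\sin Y \; .
$$
The function $\sigma$ is odd and has period $2\Lambda$. It equals $\pm1$ alternately, except
in layers of unit width around the multiples of $\Lambda$, where it is linear. Outside the
layers $\chi=e^{\pm iY}$, so the pattern consists of counterflowing streams separated by rows
of vortices. The zeros of $w$ are simple. The layers thus contribute $O(\ln\Lambda)$ to the
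integral of $|\nabla\chi|^2$ over a period, whose area is $4\pi\Lambda$.

In both patterns the mean current vanishes by symmetry. As $\Lambda\to\infty$, the fraction
of a period where $|\chi|<1$ tends to zero, and the mean of $|\nabla\chi|^2$ tends to one.
The autocorrelation at a displacement $(\Delta X,\Delta Y)$ tends to $\cos\Delta Y$,
uniformly for bounded displacements.

{\it The state.} With a normalizing constant $c$, put
$$
 \psi=c\sum_{j=1}^4\vp_j(\br)\,\chi_j(k_jx,k_jy) \; , \qquad k_j=\kappa_j\sqrt{\mu_0} \; .
$$
The patterns $\chi_1,\chi_3$ are rotational and $\chi_2,\chi_4$ are potential, except that
$\chi_j=1$ if $\kappa_j=0$. We let first $g\to\infty$ and then $\Lambda\to\infty$.

In the first limit the patterns average out, and the gradients of $\vp_j$ are negligible.
The collective velocity is $o(\sqrt g)$, because the mean currents vanish. After the second
limit, $c\to1$, and the covariance, $D/I_*$, and the void fraction are those of
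$\sum_j\vp_j^2$. Furthermore,
\be
\label{lim1}
 \frac{\tr\Pi}{\mu_0}\to\sum_{j=1}^4m_j\kappa_j^2 \; , \qquad
 C\left(\frac{s}{\sqrt{\mu_0}}\right)\to\sum_{j=1}^4m_j\,\frac{\sin\kappa_js}{\kappa_js} \; ,
\ee
the latter uniformly for bounded $s$. We claim also that
\be
\label{lim2}
 \frac{2\pi}{\mu_0}\int_0^\infty L(\ell)\,\frac{d\ell}{\ell}\to
 m_1\kappa_1^2+m_3\kappa_3^2 \; .
\ee

Indeed, a circle with $\rho_{min}>0$ lies inside one piece, and $n=0$ in the potential
pieces. By the proof of inequality (\ref{circ}), a rotational piece contributes at most
$m_j\kappa_j^2$ in the limit. For the opposite estimate, write $\ell=\beta\Lambda/k_j$. At
fixed $\beta$ and $g\to\infty$, the integral over centers in Eq.~(\ref{L}) becomes $c^2m_j$
times a period average.

In the variables $(X/\Lambda,Y/\Lambda)$, the field $\nabla_{X,Y}\arg\chi$, set to zero
where $|\chi|<1$, converges in mean square to the shear flow $\bu=\pm\bfe_y$. This flow is
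periodic and solenoidal, with zero mean and $\bu^2=1$. In the variables $(X,Y)$, the cores
have radius $O(1/\Lambda)$ and areal density $O(1/\Lambda)$. The fraction of circles of
radius $\beta\Lambda$ that meet a core is therefore $O(\beta/\Lambda)$. On all other circles,
$2\pi n/\Lambda$ is the circulation of the rescaled field, and at fixed radius circulation is
continuous in mean square. By the Fatou lemma and the periodic form of identity (\ref{id}),
the limiting contribution of the piece is at least
$$
 4m_j\kappa_j^2\int_0^\infty\frac{d\beta}{\beta^3}\;
 \frac{\overline{\langle\Gamma^2\rangle}}{4\pi^2}=m_j\kappa_j^2 \; ,
$$
where $\Gamma$ is the circulation of $\bu$ and the bar is the period average. This proves
Eq.~(\ref{lim2}).

{\it Choice of parameters.} Take $\kappa_1=\kappa_2=M_c$. Let $m_3,m_4\to0$, with
\begin{align*}
 m_1\kappa_1^2&\to\min\{M_v^2,M_c^2\} \; , \\
 m_3\kappa_3^2&=M_v^2-\min\{M_v^2,M_c^2\} \; , \\
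 m_4\kappa_4^2&=M^2-M_g^2-\max\{M_v^2,M_c^2\} \; .
\end{align*}
The last expression is nonnegative precisely because of inequality (\ref{main}). Now
Eq.~(\ref{lim2}) gives the prescribed $M_v$. The first relation in Eq.~(\ref{lim1}) gives
$\tr\Pi/\mu_0\to M^2-M_g^2$, hence the prescribed $M$. The second gives
$r_c\sqrt{\mu_0}\to s_0/M_c$, which is infinite for $M_c=0$, hence the prescribed $M_c$.
A diagonal sequence through all the limits completes the proof.

Inequality (\ref{main}) is thus the only relation among these four quantities in the
Thomas-Fermi limit. Vortices and incoherence can be produced with the same energy, whereas
grains always cost extra. In particular, the values $M_v=M_c=M_g=0$ are compatible with
every $M$. A large Mach number permits turbulence but never certifies it, and the regime
has to be identified from $L(\ell)$, $\nu$, and $r_c$.

The bounds also show why turbulence occurs at Mach numbers of order one. Nearly empty voids
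with $\nu=1/2$ need $M\gtrsim0.76$, and loss of coherence within four healing lengths needs
$M\geq0.67$, whatever the atom number and the trap. In Ref.~\cite{Source}, the three
turbulent regimes begin at Mach numbers $0.53$, $0.66$, and $1.07$. Only orders of
magnitude should be compared, since the definitions differ. The closeness of the last
threshold to the condensation temperature $T_c$, noted in that work, cannot be a general
property of Eq.~(\ref{nls}). The equation contains only the product $a_sN$, while
$T_c\propto N^{1/3}$.

To summarize, the effective temperature, Fresnel number, and Mach number have intrinsic
versions, built on an energy that obeys the exact law (\ref{bal}). In their terms, the
thresholds for vortex, grain, and wave turbulence are given by inequality (\ref{main}),
which holds for every state and is complete in the Thomas-Fermi limit. These results
determine which states can exist at a given energy within the NLS description. Which of
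them a particular shaking protocol selects, and at what time, is not decided here.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
State & Defining property & Necessary condition \\
\hline
Vortex rings or lines & $L(\ell)\geq L_0$ for $a<\ell<b$ &
 $F^2\geq\frac13R^2L_0\ln(b/a)$ \\
Vortex turbulence & $L(\ell)\geq b^{-2}$ for $\xi<\ell<b$ &
 $M^2\geq4\pi(\xi/b)^2\ln(b/\xi)$ \\
Grain turbulence & void fraction $\nu$ at level $\eta$ &
 $M^2\geq\frac47(1-\eta)^2\nu/(1-\nu)$ \\
Wave turbulence & coherence radius $r_c$ &
 $M\geq\sqrt2\,s_0\,\xi/r_c\approx2.68\,\xi/r_c$ \\
\hline
\end{tabular}
\caption{Thresholds for nonequilibrium states. None of the numerical coefficients can be
increased.}
\end{table}

\end{document}
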